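# Stationary signatures of molecular symmetries: two probes are necessary and sufficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** The symmetries of a molecule leave traces in the currents it carries. The established detection scheme reads them from transients, after preparing a dark state that already reflects the symmetry being sought. We prove that stationary currents suffice, with no special preparation. For any connected Hückel molecule, place two local probes on each pair of sites in turn and record the stationary conductance. For almost every setting of the contacts and probes, this table has exactly the symmetry group of the junction. As a function of the setting, it determines the Hamiltonian. One probe is not enough, and we characterize exactly the sites it confuses. For fast probes the table obeys a universal stability bound under disorder. If hoppings of both signs are allowed, the number of probes needed can grow linearly with the size of the molecule.

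---

A symmetry shared by a molecule and its leads splits the dynamics into invariant subspaces and can produce several steady states [1]. Thingna, Manzano and Cao used this to detect symmetries [2]. They prepare an antisymmetric dark state, attach a local probe, and follow the slow onset of the current. Sites that give identical transients are declared symmetric. They demonstrated the scheme numerically on a 4-site ring and on para-benzene, where they also used a probe touching two sites. Their signatures require a dark initial state and a slow probe, and with disorder they are absent from the steady state.

Later work has developed this approach [3], found related signatures in quantum-jump records [4], and extracted level degeneracies from stationary transport [5]. Rigorous methods for identifying a whole network Hamiltonian use time-resolved data [6] or spectra [7,8]. Closest to our work is that of Burgarth and Ajoy [7], who use the level shifts caused by local fields. For a general network they need either fields coupled to superpositions of sites or a known graph. Conductance maps have also been inverted numerically [9]. To our knowledge, no earlier theorem recovers the symmetry group of an arbitrary molecule from a stationary current that resolves neither time nor energy.

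In this study we prove such a theorem for the master equation of Ref. [2], supplemented by static level shifts at the contacts and probes. The graph, the hoppings and the site energies are all unknown, and the spectrum may be degenerate. We also show that the number of probes is optimal.

## Results

**Detecting symmetries.** The molecule has a ground state $|g\rangle$ and $N\ge3$ excited site states $|k\rangle$, with projectors $P_k$ and a real symmetric Hamiltonian $H$. Leads are attached to two sites $L\neq R$. The other sites are called interior. Two probes sit on interior sites $i$ and $j$, which may coincide. With $\hbar=1$,

$$
\dot\rho=-i[H+V,\rho]+\sum_{\alpha=L,R}b_\alpha\Big(n_\alpha\mathcal D\big[|\alpha\rangle\langle g|\big]+\mathcal D\big[|g\rangle\langle\alpha|\big]\Big)\rho+\gamma_1\mathcal R_i\rho+\gamma_2\mathcal R_j\rho ,\tag{1}
$$

$$
V=v_LP_L+v_RP_R+v_1P_i+v_2P_j .
$$

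Here $\mathcal D[A]\rho=A\rho A^\dagger-\frac12\{A^\dagger A,\rho\}$, the $b_\alpha>0$ are extraction rates, and the Boltzmann factors $n_L\ne n_R$ are fixed by the lead temperatures. The probe noise is the Redfield term

$$
\mathcal R_s\rho=[P_s,\rho\Lambda_s]+\text{h.c.},\qquad \Lambda_s=\int_0^\infty dt\,C(t)\,e^{-i(H+V)t}P_se^{i(H+V)t}.
$$

We allow any fixed correlator with $\int_0^\infty|C(t)|e^{\kappa t}dt<\infty$ for some $\kappa>0$, which includes the Lorentz–Drude bath of Ref. [2]. We also allow *fast* probes, for which $\Lambda_s=P_s/2$ and $\mathcal R_s=\mathcal D[P_s]$.

A *setting* is a choice of the eight numbers $(b_L,b_R,v_L,v_R,v_1,v_2,\gamma_1,\gamma_2)$. "Almost every" refers to Lebesgue measure, so a setting drawn at random from any open set qualifies. In particular, the shifts and the noise may be small.

Let $p_g$ be the stationary ground-state population and $J=b_L(n_Lp_g-\rho_{LL})$ the stationary current. We define the conductance

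$$
\mathcal G_{ij}=\frac{J}{p_g\,(n_L-n_R)} .\tag{2}
$$

The factor $p_g$ can be read from the absorption rate $b_Ln_Lp_g$. For cold leads and an initially unexcited molecule it tends to one. At almost every setting, $\mathcal G_{ij}$ is the same for all preparations that are not entirely dark (see Methods). We call the array $(\mathcal G_{ij})$ the *table*.

No current can distinguish $H$ from $DHD+c$, where $D$ is a diagonal matrix of signs and $c$ is a constant. We call such Hamiltonians *equivalent*. Write

$$
G(E)=(H-E)^{-1},\qquad \xi_k(E)=\big(G_{Lk}(E),\,G_{Rk}(E)\big)^T .
$$

We call $H$ *accessible* if $G_{LR}\not\equiv0$ and $\xi_k\not\equiv0$ for every interior $k$. This allows any number of dark states. It only forbids a whole site from being dark, or the leads from being decoupled.

By a *Hückel Hamiltonian* we mean one whose nonzero hoppings all have the same sign. Their magnitudes and the site energies are arbitrary. Every connected Hückel Hamiltonian is accessible, wherever the leads are placed. Indeed, the leading term of $G_{Lk}$ at large $E$ is a sum over shortest paths, and these all have the same sign.

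**Theorem 1.** *Let $H$ and $H'$ be accessible. If they are equivalent, their tables coincide. If they are not, their tables differ at almost every setting.*

**Corollary (symmetry test).** *Let $H$ be a connected Hückel Hamiltonian. At almost every setting, a permutation $\pi$ of the sites that fixes $L$ and $R$ is a symmetry of $H$ if and only if*

$$
\mathcal G_{\pi(i)\pi(j)}=\mathcal G_{ij}\quad\text{for all interior } i,j.\tag{3}
$$

*A permutation that moves $L$ or $R$ is a symmetry if and only if the table is unchanged when the leads are moved along with the probes.*

Thus $(N-2)^2$ stationary readings at one random setting give the full symmetry group of the junction. Nothing about the symmetry has to be known beforehand.

**4-site model.** The next theorem identifies what a single probe detects. The contacts remain fully tunable.

**Theorem 2.** *Let $H$ be accessible and let $i\ne j$ be interior sites. The following are equivalent.*

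*(a) A single probe gives the same conductance on $i$ as on $j$, for a set of settings of positive measure.*

*(b) There is an orthogonal matrix $Q$ with $Q^2=1$ that commutes with $H$, fixes $|L\rangle$ and $|R\rangle$, and satisfies $Q|i\rangle=\pm|j\rangle$.*

*If (b) holds, the two probe positions give identical current statistics at all times, for any probe bath and any $Q$-invariant initial state.*

The matrix $Q$ need not permute the sites. Such operators are known from the theory of cospectral vertices and latent symmetries [10–12]. Theorem 2 shows that they are exactly the ambiguity of a one-probe measurement.

For an example, take the ring $1$–$2$–$3$–$4$ of Ref. [2] with $L=1$ and $R=3$, and add two different substituents:

- Bond site 2 to a site $a$ that belongs to a new four-membered ring $a$–$f_1$–$c$–$f_2$.
- Bond site 4 to a site $a'$ with two further neighbors $f_1',f_2'$. Each of these carries two terminal sites, $c_1',\dots,c_4'$ in total.

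Give all 15 sites the same energy and all bonds the same hopping $h$. Consider the two orthonormal lists

$$
|2\rangle,\ |a\rangle,\ \tfrac{|f_1\rangle+|f_2\rangle}{\sqrt2},\ |c\rangle
\qquad\text{and}\qquad
|4\rangle,\ |a'\rangle,\ \tfrac{|f_1'\rangle+|f_2'\rangle}{\sqrt2},\ \tfrac12\sum_{k=1}^4|c_k'\rangle .
$$

On each list, $H$ acts as a chain with hoppings $h,\sqrt2h,\sqrt2h$, and the first vector couples to $L$ and $R$ with strength $h$. The operator that swaps the lists and fixes their orthogonal complement therefore satisfies (b).

The state $(|2\rangle-|4\rangle)/\sqrt2$ is dark. Starting from it, the current vanishes while the probe sits on a contact, and the transients for probes on 2 and 4 are identical. The criterion of Ref. [2] thus reports these sites as symmetric. Yet no permutation symmetry relates them. Removing site 2 leaves fragments of 4 and 10 sites, whereas removing site 4 leaves two fragments of 7 sites. One probe gives a false positive here, and by the Corollary two probes do not.

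**Benzene molecule.** In para-benzene ($L=1$, $R=4$) the mirror $(2\,6)(3\,5)$ makes the one-probe readings agree on sites 2 and 6, and on sites 3 and 5. These readings are therefore also invariant under the exchange $(2\,6)$ alone, which is not a symmetry.

Two probes reject this exchange with full contrast. Take $b_L=b_R=b$, no contact shifts and no noise. As $v_1=v_2\to\infty$,

$$
\mathcal G_{23}\to\frac{2h^2b}{4h^2+b^2},\qquad \mathcal G_{63}\to0 .\tag{4}
$$

The first pair blocks one arm of the ring, and the second blocks both.

**Weak disorder.** Disorder turns dark states into long-lived ones and can change the steady state discontinuously. The conductance (2) has no such discontinuity. Let $\|\cdot\|_1$ denote the trace norm, which equals $\sum_k|\Delta\varepsilon_k|$ for on-site disorder.

**Theorem 3.** *For fast probes, any real symmetric $H$ and $H'$, and every setting with $\gamma_1,\gamma_2\ge0$,*

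$$
|\mathcal G_{ij}(H)-\mathcal G_{ij}(H')|\le\tfrac12\|H-H'\|_1 .\tag{5}
$$

The constant does not depend on the size of the molecule, the couplings or the lifetimes of nearly dark states. This has two consequences for permutations that fix the leads.

First, a measured violation of (3) by an amount $\delta$ certifies that $H$ is at trace distance at least $\delta$ from every $\pi$-symmetric Hamiltonian.

Second, fix an ideal Hückel molecule $H_0$ and a setting at which the Corollary holds. Let $\Delta$ be the smallest nonzero difference between entries of its table. If $\|H-H_0\|_1<\Delta/2$, each entry moves by less than $\Delta/4$. The permutations that satisfy (3) for $H$ with error below $\Delta/2$ are then exactly the symmetries of $H_0$.

This is consistent with the loss of the steady-state signature found in Ref. [2]. That signature was a dependence on the initial state, which disorder erases. The table compares probe positions instead.

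**Hoppings of both signs.** Some hypothesis such as accessibility is needed for two probes to suffice.

**Theorem 4.** *(a) The noiseless conductance, as a function of $b_L$, $b_R$ and of shifts on all sites, determines every connected real $H$ up to equivalence.*

*(b) For $N=3n+1$ there are connected real Hamiltonians, with arbitrary energies on $n+1$ of the sites, whose stationary current vanishes for every placement and setting of fewer than $n$ probes.*

For general real networks, the worst-case number of probes therefore lies between $(N-1)/3$ and $N-2$.

## Discussion and Conclusions

For connected Hückel molecules with tunable contacts, two probes determine every site symmetry from stationary currents, and one probe does not. The result needs no dark-state preparation and no time or energy resolution. It holds for slow probes and also for fast ones, where the signatures of Ref. [2] disappear.

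The mechanism is the following. Although the current sums over all molecular levels, its dependence on the contacts singles out one eigenvector. This reveals where one level stays constant, but not its value. A probe on a single site changes the contact resolvent by a matrix of rank one, while a change of energy changes it by a definite matrix of rank two. The two cannot be confused, which removes the unknown energy scale. These limits appear only in the proof, and the test itself runs at a generic finite setting.

Several questions remain open. Our generic settings include level shifts, and we do not prove the theorem for pure noise with all shifts exactly zero. We give no general lower bound on the contrast $\Delta$, which may be small for large molecules. The proof also uses time-reversal symmetry and a single excitation, so magnetic fields and interactions are not covered.

## Methods

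**Invariant subspaces and the stationary current.** For a set $\mathcal T$ of sites, let $\mathcal K_A(\mathcal T)$ be the smallest $A$-invariant subspace containing those site states. Its orthogonal complement is spanned by the eigenvectors of $A$ that vanish on $\mathcal T$. It does not change when $A$ is shifted on sites of $\mathcal T$.

The space $\mathcal K=\mathcal K_H(L,R,i,j)$ is therefore independent of the setting. It is invariant under $H+V$, and it supports the projectors and the operators $\Lambda_s$ in Eq. (1). Hence the weight in $\mathcal K^\perp$ is conserved, and the block $\sigma$ of $\rho$ on $\mathcal K$ obeys a closed linear equation. In a stationary state it reads

$$
\mathcal M\sigma+p_g\sum_\alpha n_\alpha b_\alpha P_\alpha=0,\tag{6}
$$

where $\mathcal M$ collects the Hamiltonian, extraction and probe terms.

If $\mathcal M$ is invertible, then $\sigma$ is proportional to $p_g$. In that case $p_g\ne0$ unless all the weight lies in $\mathcal K^\perp$, and (2) is independent of the preparation.

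For fast or noiseless probes, Eq. (6) reduces to a resistor network, as in the work of Büttiker and of D'Amato and Pastawski [13,14]. Let $\mathcal T$ consist of $L$, $R$ and the sites with nonzero noise. Let $\beta_s$ be the extraction rate or the total dephasing rate at $s\in\mathcal T$, and put

$$
K=H+V-\frac i2\sum_{s\in\mathcal T}\beta_sP_s .
$$

An eigenvector of $K$ with a real eigenvalue vanishes on $\mathcal T$. So $e^{-iKt}$ decays on $\mathcal K_{H+V}(\mathcal T)$. On this space, stationarity gives

$$
\sigma=\sum_s\beta_s\mu_s\int_0^\infty dt\,e^{-iKt}P_se^{iK^\dagger t},
$$

with $\mu_\alpha=n_\alpha p_g$ for leads and $\mu_s=\sigma_{ss}$ for probes. Define

$$
c_{rs}=\beta_r\beta_s\int_0^\infty dt\,\big|\langle r|e^{-iKt}|s\rangle\big|^2 .
$$

Then $c_{rs}=c_{sr}$ because $K^T=K$, and the decay of the norm gives $\sum_rc_{rs}=\beta_s$. Consequently

$$
\beta_r(\mu_r-\sigma_{rr})=\sum_sc_{rs}(\mu_r-\mu_s).
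$$

The left side equals $J$ for $r=L$ and vanishes at the probes. These are Kirchhoff's equations, so the Dirichlet principle gives

$$
\mathcal G=\min_\phi\sum_{r<s}c_{rs}(\phi_r-\phi_s)^2,\qquad \phi_L=1,\quad\phi_R=0,\quad0\le\phi_s\le1 .\tag{7}
$$

In particular, the noiseless conductance is $\mathcal G^0=c_{LR}$.

**Removing the noise.**

**Lemma 1.** *Take two accessible Hamiltonians, each with its own positions for one or two probes. If their conductances agree on a set of settings of positive measure, then their noiseless conductances agree for all $b_L,b_R>0$ and for a dense set of shifts $v$.*

*Proof.* The matrix $\mathcal M$ is real analytic on the connected domain $b_\alpha>0$, with $v$ and $\gamma$ arbitrary. For the Redfield term this follows from the exponential integrability of $C$. By Cramer's rule, $\mathcal G$ is an analytic function divided by $\det\mathcal M$.

At $\gamma=0$ we have $\mathcal M\sigma=-i(K\sigma-\sigma K^\dagger)$. This map is invertible exactly when $K$ has no real eigenvalue on $\mathcal K$, that is, when $\mathcal K_{H+V}(L,R)=\mathcal K$. The condition does not involve $b_L,b_R$. We show that it holds for some $v$.

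Let $A$ be real symmetric and let $|s\rangle$ not be orthogonal to $\mathcal K_A(L,R)$, so that the vector $\xi_s$ of $A$ is not identically zero. We claim that $|s\rangle\in\mathcal K_{A+yP_s}(L,R)$ for all but finitely many $y$.

If this fails at $y$, then $A+yP_s$ has an eigenvector $u$ with $u_L=u_R=0$ and $u_s\ne0$. Its eigenvalue $\lambda$ either belongs to the spectrum of $A$, or else $u\propto(A-\lambda)^{-1}|s\rangle$ and $\xi_s(\lambda)=0$. So $\lambda$ lies in a fixed finite set. Two such eigenvectors with the same $\lambda$ satisfy $(y-y')u_su_s'=0$, so each $\lambda$ occurs for at most one $y$. This proves the claim.

Apply the claim first to $A=H$ and $s=i$. For a suitable $v_1$, the matrix $A=H+v_1P_i$ has $\mathcal K_A(L,R)=\mathcal K_H(L,R,i)$, which contains $\mathcal K_H(L,R)$. If there is a second probe, the claim therefore applies again with $s=j$. This gives the required $v$. By analyticity, the condition then holds on an open dense set of $v$, and $\det\mathcal M\ne0$ at almost every setting.

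Now clear denominators in $\mathcal G=\mathcal G'$. An analytic function that vanishes on a set of positive measure vanishes identically. Setting $\gamma=0$ completes the proof. ∎

**Weak-lead limit.** Let $\Pi_\lambda$ be the spectral projectors of $A=H+V$, and put

$$
p_\lambda=\langle L|\Pi_\lambda|L\rangle,\qquad q_\lambda=\langle R|\Pi_\lambda|R\rangle,\qquad m_\lambda=\langle L|\Pi_\lambda|R\rangle .
$$

**Lemma 2.** *For $b_L=\eta$ and $b_R=\eta x$,*

$$
f(x):=\lim_{\eta\to0}\frac{\mathcal G^0}{\eta x}=\sum_{\lambda:\,m_\lambda\neq0}\frac{m_\lambda^2}{p_\lambda+xq_\lambda}.\tag{8}
$$

*Proof.* Work on $\mathcal K_A(L,R)$. Put $W=P_L+xP_R$ and

$$
X_\eta=\eta\int_0^\infty dt\,e^{-iKt}P_Le^{iK^\dagger t}.
$$

Then $\mathcal G^0=\eta x\langle R|X_\eta|R\rangle$. Replacing $P_L$ by $W$ in the integral gives the identity, so $0\le X_\eta\le1$. Moreover,

$$
-i[A,X_\eta]=\eta\big(\tfrac12\{W,X_\eta\}-P_L\big).
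$$

Any limit point $X$ as $\eta\to0$ therefore commutes with $A$. Multiply the equation by $\Pi_\lambda$ on both sides, divide by $\eta$, and pass to the limit. The block $X_\lambda$ satisfies

$$
\tfrac12\{W_\lambda,X_\lambda\}=ll^T,\qquad W_\lambda=ll^T+x\,rr^T,
$$

where $l=\Pi_\lambda|L\rangle$ and $r=\Pi_\lambda|R\rangle$. The block acts on the span of $l$ and $r$. There $W_\lambda$ is positive definite, so the solution is unique.

In one dimension, $X_\lambda=p_\lambda/(p_\lambda+xq_\lambda)$ and $m_\lambda^2=p_\lambda q_\lambda$. In two dimensions, the identity $W_\lambda+(\det W_\lambda)W_\lambda^{-1}=\operatorname{Tr}W_\lambda$ gives

$$
X_\lambda=\frac{ll^T+(\det W_\lambda)\,W_\lambda^{-1}ll^TW_\lambda^{-1}}{\operatorname{Tr}W_\lambda}.
$$

Also $r^TW_\lambda^{-1}l=0$, since $W_\lambda=FF^T$ with $F=(l,\sqrt x\,r)$ invertible. In both cases $r^TX_\lambda r=m_\lambda^2/(p_\lambda+xq_\lambda)$. Summing over $\lambda$ proves (8). ∎

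Each term of (8) has a pole at $x=-p_\lambda/q_\lambda$ with positive residue $m_\lambda^2/q_\lambda\le p_\lambda$. The residues therefore sum to at most one.

Suppose a simple eigenvalue has a normalized eigenvector $u$ with $u_L^2>\frac12$ and $u_R\neq0$. It contributes the residue $u_L^2$. Hence **$-u_L^2/u_R^2$ is the unique pole of $f$ with residue greater than $\frac12$**, even if other levels share that pole.

**From the current to the resolvent.** Write $y$ for the probe shifts and $Y$ for the corresponding diagonal matrix. Let $B(E,y)$ be the $2\times2$ block of $(H+Y-E)^{-1}$ on the sites $L,R$. Primes refer to the second junction.

**Lemma 3.** *Suppose the conclusion of Lemma 1 holds for two accessible junctions. Let $z$ be sufficiently negative, depending only on $H$ and $H'$. Let $e$ and $e'$ be the lowest eigenvalues of $H+zP_L$ and $H'+zP_L$. Then, for all small $y$,*

$$
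B(e,y)=\tau\,B'(e',y)\,\tau,\qquad\tau=\operatorname{diag}(1,\pm1).\tag{9}
$$

*Proof.* As $z\to-\infty$, the eigenvalue $e$ is simple and tends to $-\infty$. Its eigenvector $u\propto G(e)|L\rangle$ tends to $|L\rangle$. The nonzero rational function $G_{LR}$ has finitely many zeros. So for sufficiently negative $z$, the value $e$ lies below the spectrum of $H$, with $u_L^2>\frac12$ and $u_R\ne0$. The same holds for $H'$.

These properties persist for shifts near $(v_L,v_R,y)=(z,0,0)$. There the lowest eigenvalues $E(v)$ and $E'(v)$ are smooth functions.

*Step 1: the two levels have the same level curves.* By Lemma 2 and the remark after it, $u_R^2/u_L^2=u_R'^2/u_L'^2$ for a dense set of these shifts. By continuity this holds for all of them. The Hellmann–Feynman theorem gives $\partial E/\partial v_\alpha=u_\alpha^2$, so

$$
\frac{\partial E/\partial v_R}{\partial E/\partial v_L}=\frac{\partial E'/\partial v_R}{\partial E'/\partial v_L}.
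$$

Since $\partial E/\partial v_L>0$, we may use $(E,v_R,y)$ as local coordinates. In these coordinates, the equation says that $E'$ does not depend on $v_R$. Thus $E'=\Phi(E,y)$ for a smooth function $\Phi$ with $\Phi(e,0)=e'$.

*Step 2: the level curves determine $B$.* The matrix $M=B(E,y)^{-1}$ is positive definite and has $M_{LR}\neq0$. The number $E$ is an eigenvalue of $H+V$ exactly when $\det\big(M+\operatorname{diag}(v_L,v_R)\big)=0$. At fixed $(E,y)$ this reads

$$
v_L=-M_{LL}+\frac{M_{LR}^2}{M_{RR}+v_R}.
$$

By Step 1, the same relation holds on an interval of $v_R$ with $M'=B'(\Phi(E,y),y)^{-1}$ in place of $M$. Comparing the constants, poles and residues shows that $M$ and $M'$ agree up to the sign of the off-diagonal entry. That sign is locally constant, so

$$
B(E,y)=\tau\,B'\big(\Phi(E,y),y\big)\,\tau .\tag{10}
$$

*Step 3: $\Phi$ does not depend on the probes.* The derivative of $B$ with respect to a probe shift $y_m$ is $-\zeta\zeta^T$, where $\zeta$ contains the two resolvent entries from the probed site to $L$ and $R$. The derivative of $B'$ with respect to energy is the contact block $B_2'$ of $(H'+Y'-E')^{-2}$, which is positive definite. Differentiating (10) at fixed $E$ gives

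$$
\frac{\partial\Phi}{\partial y_m}\;\tau B_2'\tau=(\tau\zeta')(\tau\zeta')^T-\zeta\zeta^T .
$$

The right side is nonpositive on a nonzero vector orthogonal to $\tau\zeta'$. It is nonnegative on a nonzero vector orthogonal to $\zeta$. It is therefore not definite, which forces $\partial\Phi/\partial y_m=0$. Hence $\Phi(e,y)=e'$, and (9) follows. ∎

**Proof of Theorem 1 and the Corollary.** Conjugation by $D$ preserves every dissipator in (1), and the constant $c$ drops out of (6). Equivalent Hamiltonians therefore have the same table.

Conversely, suppose the tables agree on a set of positive measure. By Lemma 1, Lemma 3 applies to every pair $(i,j)$. Use one value of $z$ for all pairs, so negative that $\xi_k(e)\ne0$ for every interior $k$.

The sign in $\tau$ is fixed by (9) at $y=0$, so it is the same for all pairs. Changing the sign of $|R\rangle$ in $H'$ if necessary, we take $\tau=1$.

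Write $G=(H-e)^{-1}$ and $G'=(H'-e')^{-1}$. We now use the local shifts as markers, in the spirit of Ref. [7]. The resolvent expansion gives, at $y=0$,

$$
\frac{\partial B}{\partial y_1}=-\xi_i\xi_i^T,\qquad
\frac{\partial^2B}{\partial y_1\,\partial y_2}=G_{ij}\,\big(\xi_i\xi_j^T+\xi_j\xi_i^T\big).\tag{11}
$$

Equation (9) at $y=0$ shows that the contact blocks of $G$ and $G'$ agree. The first derivative gives $\xi_i'=d_i\xi_i$ with $d_i=\pm1$. The last bracket in (11) is nonzero because $\xi_i$ and $\xi_j$ are nonzero. The second derivative therefore gives $G'_{ij}=d_id_jG_{ij}$, including when $i=j$.

Put $d_L=d_R=1$ and $D=\operatorname{diag}(d_k)$. Then $G'=DGD$, and inverting gives

$$
H'=DHD+(e'-e).
$$

This proves Theorem 1.

For the Corollary, take $H'_{kl}=H_{\pi(k)\pi(l)}$, which is again a connected Hückel Hamiltonian. Its table is that of $H$ with the leads and probes moved by $\pi$. If $H'=DHD+c$, then the trace gives $c=0$. Corresponding hoppings have equal magnitude and equal sign, so $H'=H$. Since there are finitely many permutations, a single null set of settings can be excluded for all of them. ∎

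**Proof of Theorem 2.** Assume (a). Apply Lemmas 1 and 3 with $H'=H$, placing the probe on $i$ in one junction and on $j$ in the other. Then $e'=e$ and $\tau=1$.

The first two derivatives of $B$ with respect to the probe shift are $-\xi_i\xi_i^T$ and $2G_{ii}\xi_i\xi_i^T$. For all sufficiently negative $e$ we obtain

$$
\xi_j(e)=\pm\xi_i(e),\qquad G_{jj}(e)=G_{ii}(e).
$$

One sign $\epsilon$ occurs for infinitely many $e$, so these are identities between rational functions. Expanding in $1/e$ shows that, with $w=|i\rangle-\epsilon|j\rangle$, every vector $H^nw$ is orthogonal to $|L\rangle$, $|R\rangle$ and $|i\rangle+\epsilon|j\rangle$.

Following Godsil and Smith [10], let $Q$ equal $-1$ on the span of the vectors $H^nw$ and $+1$ on its orthogonal complement. Then $Q$ commutes with $H$, fixes the contacts, and maps $|i\rangle$ to $\epsilon|j\rangle$. This is (b).

Conversely, extend $Q$ by $Q|g\rangle=|g\rangle$. Conjugation by $Q$ fixes $H$ and every lead operator, and it turns $P_i$ into $P_j$. It therefore maps the complete dynamics with the probe on $i$ onto that with the probe on $j$, whatever the probe bath. This proves (a) and the final assertion. ∎

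**Proof of Theorem 3.** Let $U$ be the matrix with columns $\sqrt{\beta_s}\,|s\rangle$ for $s\in\mathcal T$. Since $K=H+V-\frac i2UU^T$, the scattering matrix

$$
S(E)=1-iU^T(E-K)^{-1}U
$$

is unitary for almost every real $E$. Plancherel's theorem gives $c_{rs}=\int\frac{dE}{2\pi}|S_{rs}|^2$ for $r\ne s$.

Put $Z=\operatorname{diag}(\phi_s-\frac12)$, so that $\|Z\|\le\frac12$. The sum in (7) equals

$$
\int\frac{dE}{2\pi}\Big(\operatorname{Tr}Z^2-\operatorname{Tr}ZSZS^\dagger\Big).
$$

Replacing $S$ by $S'$ changes the integrand by at most $2\|Z\|^2\|S-S'\|_1\le\frac12\|S-S'\|_1$.

Write $H-H'=\sum_k\delta_kw_kw_k^T$ with real orthonormal vectors $w_k$. The resolvent identity and the symmetry of $K'$ give

$$
\|S-S'\|_1\le\sum_k|\delta_k|\;\|U^T(E-K)^{-1}w_k\|\;\|U^T(E-K')^{-1}w_k\| .
$$

For any unit vector $w$, Plancherel's theorem and the decay of the norm give

$$
\int\frac{dE}{2\pi}\,\|U^T(E-K)^{-1}w\|^2=\int_0^\infty dt\,\|U^Te^{-iKt}w\|^2\le1 .
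$$

By the Cauchy–Schwarz inequality, $\int\frac{dE}{2\pi}\|S-S'\|_1\le\sum_k|\delta_k|=\|H-H'\|_1$. The sum in (7) thus changes by at most $\frac12\|H-H'\|_1$ for every $\phi$, and so does its minimum. ∎

**Derivation of Eq. (4).** As the probe shifts diverge, the resolvent on the unprobed sites converges, for almost every energy, to that of the molecule with the probed sites deleted. By Plancherel's theorem and Fatou's lemma, the lower limits of $c_{LL}$ and $c_{RL}$ are at least their values for the deleted molecule. Their sum equals $b$ in both molecules, so each converges.

Deleting sites 6 and 3 disconnects the leads. Deleting sites 2 and 3 leaves a uniform chain. Its stationary equations are solved by a tridiagonal $\sigma$ with constant interior populations and equal imaginary coherences of modulus $|J/2h|$. Each lead then contributes a resistance $1/b$, and each end bond contributes $b/4h^2$. Hence $1/\mathcal G^0=2/b+b/2h^2$.

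**Proof of Theorem 4.** (a) Let $H$ and $H'$ be connected and have the same noiseless conductance for all couplings and shifts. Fix a site $k\ne L$ and a shortest path from $L$ to $k$. Send the shifts on all other sites to infinity. Then $G_{Lk}$ tends to the corner entry of the resolvent of a chain, which is nonzero.

Thus $G_{Lk}$ is a nonzero rational function of the energy and the shifts. For almost every diagonal $V_0$, both $H+V_0$ and $H'+V_0$ are therefore accessible. Their noiseless conductances agree for every pair of probe positions. Lemma 3 and Eq. (11) give $H'+V_0=D(H+V_0)D+c$, and hence $H'=DHD+c$.

(b) We use the Aharonov–Bohm cages of Ref. [15]. Take hubs $L=0,1,\dots,n=R$ with arbitrary energies. Between hubs $m-1$ and $m$, place two rim sites of equal energy. Couple them to hub $m-1$ with hoppings $(h,h)$ and to hub $m$ with hoppings $(h,-h)$. Their symmetric combination couples only to the left, and their antisymmetric combination only to the right.

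With fewer than $n$ probes, some pair of rim sites is unprobed. Cutting there splits the excited space into a left part containing $L$ and a right part containing $R$. Both parts are invariant under $H+V$ and under all probe operators. The weight in the left part therefore changes at the rate $J$, so $J=0$ in every stationary state. ∎
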